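\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\bN{\mathbf N}\def\bA{\mathbf A}\def\bD{\mathbf D}
\def\bU{\mathbf U}\def\bV{\mathbf V}
\def\fC{\mathfrak C}\def\fF{\mathfrak F}
\def\CD{\mathcal D}\def\CE{\mathcal E}
\def\<#1>{\langle#1\rangle}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting conics in sextic $K3$-surfaces by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a computer-free proof of Degtyarev's theorem that exactly three smooth
sextic $K3$-surfaces in $\mathbb P^4$ contain more than $260$ conics: one has
$285$ conics and two have $261$. The statements on irreducibility and on real
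conics are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$. By a \emph{sextic} we mean a smooth
$K3$-surface of degree six in~$\mathbb P^4$. Conics may be reducible.

\subsection{The principal result}
A smooth quartic surface has at most $64$ lines (Segre~\cite{Segre}, Rams and
Sch\"utt~\cite{RS}). The first sharp bound of this kind for conics in
$K3$-surfaces was obtained by Degtyarev~\cite{D}. The purpose of this paper is
a simpler proof of his theorem.

\begin{theorem}[Degtyarev; see \S\ref{s.proof}]\label{th.main}
The sextics with more than $260$ conics form three projective equivalence
classes:
\begin{enumerate}
\item $X_{285}$, with $285$ conics and transcendental lattice $[6,0,20]$;
\item $X_{261}$ and $Y_{261}$, with isomorphic configurations of $261$ conics
and transcendental lattices $[8,0,18]$ and $[2,0,72]$, respectively.
\end{enumerate}
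The three surfaces are real, and their conics are irreducible. For a suitable
real structure on $Y_{261}$, every conic is real and has real points. No real
sextic has more than $261$ real conics.
\end{theorem}

The proof in~\cite{D}, the only one known to us, turns conics into vectors of
square~$4$ in a Niemeier lattice with a marked vector $\hbar$ of square~$12$.
It then searches by computer through all $24$ lattices and all
vectors~$\hbar$. We keep this translation, which goes back to~\cite{DIO}, and
the idea of counting conics in the orbits of a reflection group. No result
of~\cite{D,DIO} is used. The search is replaced with three observations.

First, conics form a spherical code with three inner products. The
corresponding cubic polynomial gives the bound $307$ in a few lines, and it
shows that a large configuration tolerates few short dual vectors. Second, as a
rule the Niemeier lattice can be \emph{chosen} so that two suitable roots are
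orthogonal to all conics. The same cubic then leaves eight explicit
configurations, and five of them fail a direct count. Third, if this choice is
locally obstructed, a theta series identity and Siegel's formula bound the
number of conics by~$257$. All calculations are done by hand and appear in the
text.

The polynomial method is that of Delsarte, Goethals, and Seidel~\cite{DGS}, and
the three angles are those of the $891$-point code studied in~\cite{CK}.
Relations between Fourier coefficients are obtained as in Borcherds~\cite{Bo}.
Lattices with few roots are found by an estimate followed by a short list of
examples, as in Gritsenko, Hulek, and Sankaran~\cite{GHS}. Counting solutions
by antichains is due to Erd\H os~\cite{E}. Venkov's identity was used to bound
determinants of root free lattices in~\cite{AEKS,Ke}; Lemma~\ref{lem.small} is
in the same spirit.

\subsection{Contents of the paper}
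The tools are prepared in \S\ref{S.red}, and the locally obstructed sextics are
ruled out in \S\ref{S.exc}. The Niemeier lattices are treated in
\S\S\ref{S.few}--\ref{S.24}. In \S\ref{S.proofs} we return from lattices to
surfaces.

\section{The reduction}\label{S.red}

We write $\<a,b,\dots>$ for a diagonal lattice and $[a,b,c]$ for the binary
lattice with Gram entries $a,b,b,c$. Put $\bU=[0,1,0]$, $\bV=[2,1,2]$, and
$M_p=M\otimes\Z_p$; the lattice $M(k)$ is $M$ with the form multiplied by~$k$.
We write $p\mid M$ if $p$ divides all products in~$M$.

Discriminant forms and gluing~\cite{N} are used freely. In particular, an even
$\Z_p$-lattice is determined by its rank, determinant, and discriminant form. A
finite form of signature $s\bmod8$ and length less than~$s$ is the discriminant
of an even positive definite lattice of rank~$s$. A form on $\Z/4$, on
$(\Z/2)^3$, or on $\Z/2p$ with $p\equiv3\bmod4$ prime is determined by its
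signature.

\subsection{Conics as lattice vectors}\label{s.K}
We recall the standard dictionary, see~\cite{H,SD}. Consider a primitive
hyperbolic sublattice $NS\ni h$, $h^2=6$, of the $K3$-lattice. It is the
polarized N\'eron--Severi lattice of a sextic if and only if it has no
vector~$e$ with $(e^2,e\cdot h)=(-2,0)$ or $(0,2)$. The conics are the classes
$c\in NS$ with $c^2=-2$ and $c\cdot h=2$. If $NS$ has rank~$20$, the sextics
correspond to the isomorphism classes of such data with an orientation of
$T=NS^\perp$. Real structures are then given by the involutions~$g$ of the
$K3$-lattice that fix~$h$ and act on~$T$ as a reflection, and a conic is real
if and only if $g$ fixes its class.

Take a sextic containing a conic, and let $K$ be $h^\perp\subset NS$ with the
sign of the form reversed. It is even, positive definite, root free, and of
rank at most~$19$. The vectors $c-\frac13h$, where $c\cdot h=2$, form a class
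$\gamma\in\discr K$ of order~$3$ and square $\frac23\bmod2$, which contains no
vector of square~$\frac23$. The conics become the set
\[
\fC=\{v\in\gamma\mid v^2=\tfrac83\},\qquad n:=|\fC|.
\]
For distinct $v,v'\in\fC$ we have $v-v'\in K$ and $-v-v'\in\gamma$. Hence
$v\cdot v'$ is a zero of
\[
f(t)=(t-\tfrac23)(t+\tfrac13)(t+\tfrac43)=t^3+t^2-\tfrac23t-\tfrac8{27},
\qquad\text{whereas}\quad f(\tfrac83)=24.
\]

\subsection{The cubic inequality}
\begin{lemma}\label{lem.cubic}
Let $\fC$ span a $k$-dimensional subspace of a Euclidean space of dimension at
most~$22$. Let $u_i$ be vectors with $f(u_i\cdot v)=0$ for all $v\in\fC$. Given
weights $\mu_i\ge0$, put
\[
\alpha=\sum\mu_i,\quad\beta=\sum\mu_iu_i^2,\quad
\epsilon=\sum_{i,j}\mu_i\mu_jf(u_i\cdot u_j)
+\tfrac38\Bigl(\sum\mu_i(\tfrac83-u_i^2)u_i\Bigr)^2.
\]
If $\beta\le\frac83n$, then
$\frac1k(\frac83n-\beta)^2-\frac8{27}(n-\alpha)^2\le24n+\epsilon$.
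\end{lemma}

\begin{proof}
Let $M_j=\sum_{v\in\fC}v^{\otimes j}-\sum\mu_iu_i^{\otimes j}$. Then
\[
|M_3|^2+|M_2|^2-\tfrac23|M_1|^2-\tfrac8{27}(n-\alpha)^2
=24n+\sum\mu_i\mu_jf(u_i\cdot u_j).
\]
The trace of $M_2$ on the span of~$\fC$ is at least $\frac83n-\beta$, so
$|M_2|^2\ge\frac1k(\frac83n-\beta)^2$. A symmetric $3$-tensor $M$ in
dimension~$N$ satisfies $|M|^2\ge\frac3{N+2}|\operatorname{tr}M|^2$. Here
$\operatorname{tr}M_3=\frac83M_1+w$ with $w=\sum\mu_i(\frac83-u_i^2)u_i$, and
$\frac18|\frac83M_1+w|^2-\frac23|M_1|^2\ge-\frac38w^2$.
\end{proof}

With no vectors $u_i$, the lemma reads
\begin{equation}\label{eq.LP}
n\le81k/(24-k),\qquad\text{that is,}\quad n\le196,\ 243,\ 307\quad\text{for }k=17,\ 18,\ 19.
\end{equation}
This applies to subsets of~$\fC$ as well. \emph{From now on we assume that
$n\ge261$.} Then $K$ has rank~$19$ and is rationally spanned by~$\fC$.

Multiply all weights by $\lambda>0$ and note that $24n-\frac{40}{513}n^2<953$.
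Provided that $19\alpha\ge9\beta$ and $\lambda\beta\le696$, we obtain
\begin{equation}\label{eq.test}
\tfrac{464}{57}(19\alpha-9\beta)\lambda
-\bigl(\epsilon+\tfrac8{27}\alpha^2-\tfrac1{19}\beta^2\bigr)\lambda^2<953.
\end{equation}

A vector $x$ of a Euclidean space containing~$K$ is called \emph{integral} if
$x\cdot\fC\subset\Z$, and \emph{fractional} if $x\cdot\fC\subset\frac23+\Z$.

\begin{lemma}\label{lem.short}
\begin{enumerate}
\item An integral vector $x$ with $x^2<\frac98$ is orthogonal to~$K$.
\item If $u$ is fractional and $u^2\le\frac53$, then $f(u\cdot v)=0$ for all
$v\in\fC$.
\item There is no fractional vector of square~$\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, by~\eqref{eq.LP}, at least $18$ conics have $x\cdot v=\pm1$. The
sum of nine with the same sign has square at most $72$, whence $81\le72x^2$.

(2) The only other possible value is $u\cdot v=\frac53$, and then $v-u$
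contradicts~(1).

(3) Such a vector, taken with weight~$1$, has $\epsilon=1$ and
violates~\eqref{eq.test} for $\lambda=40$.
\end{proof}

\subsection{A theta series identity}
\begin{lemma}\label{lem.theta}
Let $\Lambda$ be an even positive definite lattice with
$\discr\Lambda=(\Z/3)\gamma\oplus\CE$, where $\gamma^2=\frac23$ and all squares
in $\CE\cong(\Z/2)^{2m}$ are integers. Assume that $\Lambda^\vee$ has no
vectors of square~$\frac23$. Let $R$, $F$, $c$, $c'$ count the vectors of
square $2$, $\frac83$, $1$, $\frac53$ with classes in $\{0\}$, $\{\gamma\}$,
$\CE$, $\gamma+\CE$, respectively. Then
\begin{align*}
F&=51+3R+2^{-m}(768+96c-32c')&&\text{if $\operatorname{rk}\Lambda=26$},\\
F&=891+3R+24c-8c'&&\text{if $\operatorname{rk}\Lambda=22$ and $m=1$}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Theta_x$ be the theta series of a class $x\in\discr\Lambda$, and let
$\theta_0=1+6q+\dots$ and $\theta_1=3q^{1/3}(1+q+\dots)$ be those of the
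classes of~$\bA_2$. For $x\in\CE$ put
$G_x=(\theta_1\Theta_x-\theta_0\Theta_{\gamma+x})/\eta^8$, and let
$G^*=\sum G_x$. These are power series in $q$ and~$q^{1/2}$:
\[
G_0=3+(27+3R-F)q+\dots,\qquad G^*=3+(3c-c')q^{1/2}+\dots.
\]
Poisson summation transforms both pairs of series by the matrix
$3^{-1/2}\bigl(\begin{smallmatrix}1&2\\1&-1\end{smallmatrix}\bigr)$, of
determinant~$-1$. Hence $G_0(-1/\tau)=-2^{-m}(\tau/i)^kG^*(\tau)$ with
$k=\frac12\operatorname{rk}\Lambda-3$, and $G_0$ is modular of weight~$k$
on~$\Gamma_0(2)$. On the same group we have the forms
\begin{align*}
\psi&=(\eta(\tau)\eta(2\tau))^{-8}=q^{-1}+8+\dots,&\psi(-1/\tau)&=16\tau^{-8}\psi(\tau/2),\\
E&=2E_2(2\tau)-E_2(\tau)=1+24q+\dots,&E(-1/\tau)&=-\tfrac12\tau^2E(\tau/2).
\end{align*}
Let $g=G_0\psi$ if $k=10$ and $g=G_0\psi E$ if $k=8$. Then $g$ has weight~$2$.
By the residue theorem, $g(\tau)+2\tau^{-2}g(-1/\tau)$ has zero constant term,
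which is the assertion.
\end{proof}

\subsection{The discriminant of $K$}\label{s.types}
Write $\discr K=(\Z/3)\gamma\oplus\CD$ and $d=|\CD|$; this number is even, as
$K$ has odd rank. The complement $T'$ of~$K$ in the $K3$-lattice has
$\discr T'\cong\discr K$, with $\pm\frac13h$ corresponding to~$\gamma$.

If $NS$ has a class of odd degree, then $T'=\Z h\oplus T$ and $d=2\det T$.
Otherwise $T'$ is obtained by adjoining a vector $\frac12(h+y)$, $y\in T$. In
this case $T=t(2)$ for an integral lattice~$t$, and $d=2\det t$. The value
$t(y)=\frac12y^2$ is $5$ or $1\bmod8$, and $h,\frac12(h+y)$ span $\bU$
or~$\bV$ over~$\Z_2$, respectively. If $u$ is odd, $\bV\oplus\<2u>$ splits
off~$\bU$ over~$\Z_2$. Thus there are four types:
\begin{itemize}
\item[(i)] $d\equiv2\bmod4$ and $T'_2=\bU\oplus\<-3d>$;
\item[(ii)] $4\mid d=2\det t$, $t(y)\equiv5\bmod8$, and $T'_2=\bU\oplus\<-3d>$;
\item[(iii)] $4\mid d=2\det t$, $t(y)\equiv1\bmod8$, and $T'_2=\bV\oplus\<d>$;
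\item[(iv)] $T=t(2)$, $d=8\det t$, and $T'=\<6>\oplus T$.
\end{itemize}
Note that the $2$-part of $\CD$ is never $(\Z/4)^3$.

We call the sextic \emph{exceptional} if $p\mid T$ for a prime
$p\equiv\pm3\bmod8$, or if $T'_2$ does not represent~$12$.

\begin{lemma}\label{lem.12}
The lattice $T'_2$ represents $12$, except possibly in type~{\rm(iii)} with
$8\mid d$ or $d\equiv28\bmod32$, and in type~{\rm(iv)} if $t$ has no value
$3\bmod8$ or $\pm6\bmod16$. In the latter case either all values of~$t$ are
$0,1\bmod4$, or $\det t\equiv0,8,14\bmod16$.
\end{lemma}

\begin{proof}
The lattice $\bU$ represents~$12$, and $\bV_2$ represents all integers of odd
valuation. In type~(iii), $12-d$ has odd valuation outside the cases listed. In
type~(iv) we have to represent $6$ by $3x^2+t$, so it suffices that $t_2$
represent $3$ or~$\pm6$.

If $8\nmid\det t$ and $t$ has a value $2$ or $3\bmod4$, then $t_2$ is one of
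$\bU$, $\bV$, $\<a,b>$, $\<2a,2b>$, $\<a,4b>$ with $a\equiv3\bmod4$, or
$\<a,2b>$, where $a,b$ are odd. All these have a value as required, except
$\<a,2b>$ with $a\equiv-b\equiv\pm1\bmod8$.
\end{proof}

\subsection{Embeddings to Niemeier lattices}\label{s.Niemeier}
Let $\Pi$ be any even positive definite lattice of rank~$5$ with discriminant
$-\discr K$. Then $\Pi_p\cong\bU\oplus T'_p(-1)$ for all~$p$, and $K\oplus\Pi$
glues to a Niemeier lattice~$\bN$. We exploit the freedom in the choice
of~$\Pi$. If a definite lattice embeds in every $\Pi_p$, then it embeds in some
lattice of the genus of~$\Pi$, and finitely many local embeddings can be
prescribed (see \cite[102:5]{OM} and its proof).

If $\bN$ has roots, all components of its root system have the same Coxeter
number $\kappa\le46$. There are $12\kappa$ pairs $\pm r$ of roots, and Venkov's
identity holds:
\begin{equation}\label{eq.Venkov}
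\textstyle\sum_r(r\cdot x)\,r=2\kappa x.
\end{equation}
For $\kappa=2,3,4,5$ the root system is $24\bA_1$, $12\bA_2$, $8\bA_3$,
$6\bA_4$. For these facts and for the glue codes, see
\cite[Chapters 10, 11, 16, 18]{CS}. Two consequences of~\eqref{eq.Venkov} will
be needed.
\begin{itemize}
\item[(V1)] Let $M\subset\bN$, and let the projection of $x\in\bN$ to $M^\perp$
have square~$a$. Then at most $a\kappa$ pairs of roots are orthogonal to~$M$
but not to~$x$.
\item[(V2)] At most $2\kappa-3$, $3\kappa-6$, $4\kappa-10$ pairs of roots are
not orthogonal to a given sublattice $\bA_1$, $\bA_2$, $\bA_3$, respectively.
\end{itemize}
For (V2), take the trace of~\eqref{eq.Venkov} on~$\bA_i$ and use that
$\bA_i^\vee$ has minimum $i/(i+1)$.

Let $\Pi_0=\Z r_1+\Z r_2+\Z b$, where $r_1,r_2$ are orthogonal roots, $b^2=4$,
and $b\cdot r_i=1$. The vector $\hbar=2b-r_1-r_2$ has square~$12$ and is
orthogonal to $r_1,r_2$.

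\begin{proposition}\label{prop.embed}
If the sextic is not exceptional, one can choose $\Pi\supset\Pi_0$ and $\bN$ so
that $\gamma+\frac13\hbar\subset\bN$.
\end{proposition}

\begin{proof}
Over $\Z_2$ we have $\Pi_0\cong\bU\oplus\<-12>$, which embeds in~$\Pi_2$. For
$p$ odd, $\Pi_0\cong\<2,2,12>$ and $\Pi_p=\bU\oplus\<-6>\oplus T_p(-1)$. If
$p\equiv\pm1\bmod8$, then $\Pi_0\cong\bU\oplus\<-6>$. For other $p\ge5$, the
unimodular part of~$\Pi_p$ has rank at least~$4$ and so contains~$\Pi_0$. For
$p=3$, send $\hbar$ to a generator of $\<-6>\cong\<12>$, and embed $\<2,2>$ in
the unimodular part, which has rank at least~$3$. This choice at $p=3$ lets us
glue $\gamma$ to~$\frac13\hbar$.
\end{proof}

\section{Exceptional sextics}\label{S.exc}

\begin{theorem}\label{th.exc}
A sextic with more than $260$ conics is not exceptional.
\end{theorem}

Throughout this section we assume the contrary.

\subsection{Small determinants}
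\begin{lemma}\label{lem.small}
One has $d>64$ and $T\not\cong[6,0,6]$.
\end{lemma}

\begin{proof}
Suppose that $d\le64$ or $T=[6,0,6]$. By Lemma~\ref{lem.12}, $T_3$ is
unimodular or has a summand $\<3u>$ with $u$ a unit. Hence $\Pi_3$ contains
$\bA_2\cong\<2,6>$, in the second case as an orthogonal summand. For $p\ne3$,
already $\bU\oplus\<-6>$ contains~$\bA_2$. So we can take $\Pi\supset\bA_2$,
and $\kappa\ge3$.

The projection of $\Pi$ to $\bA_2^\perp$ has determinant~$d$ and squares $0$ or
$\frac43\bmod2$. Let $a,b,c$ be the squares of the Gram--Schmidt vectors of a
Korkine--Zolotarev basis. Then $d=abc$, $a^3\le2d$, and
$\frac34a\le b\le\frac43c$.

Let $p$ be the number of pairs of roots orthogonal to $\bA_2$ and to the first
two basis vectors. Since $K$ is root free, the last Gram--Schmidt vector~$z$
has nonzero integral products with these roots. Hence $c\ge\rho^2$, where
$\rho$ is their Weyl vector. A component of rank~$k_i$ with $p_i$ positive
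roots contributes $\frac16p_i(2p_i/k_i+1)$ to~$\rho^2$, and $\sum k_i\le20$.
Thus
\begin{equation}\label{eq.d}
d\ge ab\cdot\max\bigl\{\tfrac12p,\ \tfrac1{60}p(p+10)\bigr\}.
\end{equation}
Let $d\le64$. Then (V1) and (V2) give the following bounds.
\[
\begin{array}{c|l|l}
a&b&p\ge{}\\\hline
4&3\le b\le4.62&(5-b)\kappa+6\ge21-3b\\
10/3&5/2\le b\le5.06&(17/3-b)\kappa+6\ge23-3b\\
2&17/6,\text{ or }10/3\le b\le6.54&(7-b)\kappa+9\ge30-3b\\
2&2&5\kappa+12\ge27\\
2&3/2&6\kappa+12\\
4/3&b\le8,\ b\in\Z\cup(5/4+2\Z)&(8-b)\kappa+10
\end{array}
\]
In the last row $\Pi\supset\bA_3$ and $\kappa\ge4$. Moreover, if $b=\frac54$ or
$1$, then $\Pi$ contains $\bA_4$ or~$\bD_4$, and $\kappa\ge5$ or~$6$. Now
\eqref{eq.d} gives $d>64$, with three exceptions.

If $(a,b)=(\frac43,\frac{29}4)$, then $d=64$. The projection of~$\Pi$ to
$\bA_3^\perp$, scaled by~$4$, is an integral binary lattice of
determinant~$768$ representing~$29$. But $-768$ is not a square modulo~$29$.

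If $(a,b)=(\frac43,8)$, then $\Pi=\bA_3\oplus[8,4,8]$, and $\CD$ is the
forbidden group $(\Z/4)^3$.

If $(a,b,\kappa)=(2,\frac32,3)$, the roots in question form $10\bA_2$. Then
$z=\rho$, since otherwise $c\ge20+\frac83$. So $\Pi=2\bA_2\oplus\<20>$ and
$d=60$. An exceptional sextic with $d=60$ is of type~(iii). However, $\<20>$
and $\<-60>$ have distinct $2$-adic discriminant forms.

There remains $T=[6,0,6]$ with $d=72$. Here $\bA_2$ splits off. Its complement
is divisible by~$2$ and is $\<1,0,0>$ modulo~$3$. Hence $a=4$ and $12\mid ab$,
so $b=3$, and the first two vectors span $[4,2,4]$. The dual of this lattice
has minimum~$\frac13$, so at most $6\kappa$ pairs of roots are not orthogonal
to it. Then $p\ge3\kappa+6\ge15$ and $d\ge90$, a contradiction.
\end{proof}

\subsection{An embedding of corank seven}
Let $P$ be an even positive definite lattice of rank~$7$ with
discriminant~$-\CD$. For $p$ odd, $P_p=2\bU\oplus\<2>\oplus T_p(-1)$. According
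to the type, $P_2$ is
\[
3\bU\oplus\<-d>,\quad2\bU\oplus\bV\oplus\<3d>,\quad3\bU\oplus\<-d>,\quad
2\bU\oplus\<2>\oplus t(-2).
\]
Define $W$, $2P\subset W\subset P$, by modifying $P_2$ as follows. Replace each
$\bU=\Z_2e+\Z_2e'$ with $\Z_2e+2\Z_2e'$. In addition, double the vectors of
$\<-d>$ in type~(i) and those of~$\bV$ in type~(ii). In type~(iv), keep only
the vectors of $\<2>\oplus t(-2)$ whose squares are divisible by~$4$. Then
$W=L(2)$ for an even lattice~$L$. Its invariants and $m=\dim W/2P$ are shown
below, together with a threshold~$c_0$.
\[
\begin{array}{c|c|c|c|c}
\text{type}&L_2&\det L&m&c_0\\\hline
\text{(i)}&3\bU\oplus\<-2d>&2d&3&10\\
\text{(ii)}&2\bU\oplus\bV(2)\oplus\<3d/2>&2d&3&8\\
\text{(iii)}&3\bU\oplus\<-d/2>&d/2&4&28\\
\text{(iv)}&2\bU\oplus(\<1>\oplus t(-1))_{\rm even}&d/2&4&24
\end{array}
\]
The construction is local, so every lattice in the genus of~$L$ arises from
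some~$P$.

\begin{lemma}\label{lem.roots}
Every lattice in the genus of $L$ has at least $c_0$ roots.
\end{lemma}

\begin{proof}
Glue $K$ and $P$ along $\CD$ to a lattice $\Lambda_0$ of determinant~$3$, and
let $\Lambda=\{x\in\Lambda_0\mid x\cdot W\subset2\Z\}\supset K$.
Lemma~\ref{lem.theta} applies, with $\CE=(\Lambda_0+\frac12W)/\Lambda$, in view
of Lemma~\ref{lem.short}(3). By Lemma~\ref{lem.short}(1), the vectors counted
by~$c$ lie in~$\frac12W$. So $c$ is the number of roots of~$L$. Let $R_0$ be
the number of roots of $\Lambda\cap P$. We claim that
\begin{equation}\label{eq.slack}
F\ge n+3(R-R_0)-2.
\end{equation}

Let $\pm r\notin P$ be a pair of roots of~$\Lambda$, and let $w\ne0$ be the
projection of~$r$ to $P\otimes\R$. By \eqref{eq.LP} and
Lemma~\ref{lem.short}(3), at least $18$ conics have $v\cdot r=\pm1$. Each gives
a vector $u=v\mp r$ that is counted by~$F$ and is not a conic.

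Suppose that $u+r_1,\dots,u+r_j$ are conics. The roots $r_i$ have the same
projection~$w$, and $u\cdot r_i=-1$. They are pairwise orthogonal: the
product~$1$ would give a root in~$K$, and $-1$ a fractional vector of
square~$\frac23$. Hence $j\le5$. If $j\ge4$, Bessel's inequality for~$w$ and
the orthogonal vectors $r_1,\dots,r_4$, $u+\frac12(r_1+\dots+r_4)$ gives
$w^2\le\frac27$.

Count each $u$ with weight $1/j$. A pair with $w^2\ge\frac12$ contributes at
least $18/3=6$. A root with $w^2<\frac12$ is determined by its projection
to~$K\otimes\R$, and distinct such pairs have non-proportional projections by
Lemma~\ref{lem.short}(1). At most $196$ conics are orthogonal to two of them.
So all these pairs but one contribute at least $33/5$, and the last one at
least $18/5$. This proves~\eqref{eq.slack}, whence
\[
n\le53+2^{-m}(768+96c)+3R_0.
\]

The group $(\Lambda\cap P)/W$ has $1$, $3$, $0$, $1$ nonzero elements in the
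four types. If one class contains $k$ pairs of roots, these are orthogonal, and
their sums and differences show that $c\ge2k(k-1)$. Hence $c\le c_0-2$ would
imply $R_0\le4$, $12$, $0$, $6$, respectively, and $n\le257$ in each case.
\end{proof}

\subsection{Proof of Theorem~\ref{th.exc}}
By Siegel's formula~\cite{Si}, the weighted mean of the number of roots over
the genus of~$L$ is
\begin{equation}\label{eq.Siegel}
\frac{(2\pi)^{7/2}}{\Gamma(7/2)\sqrt{\det L}}\prod_p\delta_p
<\frac{187.1}{\sqrt{\det L}}\prod_p\delta_p,
\end{equation}
where $\delta_p$ is the density of solutions of $\frac12x^2=1$ in~$L_p$.

For $p$ odd, $L_p=2\bU\oplus\<1>\oplus T_p(-2)$. So $\delta_p\le1+p^{-3}$ if
$p\nmid T$, and $\delta_p=1+(\frac2p)p^{-2}$ if $p\mid T$. The product over odd
primes is therefore at most
\[
\prod_{p\equiv\pm3\,(8)}(1+p^{-3})\prod_{p\equiv\pm1\,(8)}(1+p^{-2})<1.08.
\]
This bound improves to $0.93$ if $3\mid T$ and to $1.03$ if $5\mid T$.

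Write $L_2=2\bU\oplus L'$, and let $q$ be the form $\frac12x^2\bmod2$ on~$L'$.
Counting solutions modulo~$2$ gives $\delta_2=\frac34$, $\frac78$, $\frac98$
for $q=0$, $xy$, $x^2+xy+y^2$, respectively. Any other $q$ vanishes on a half
of~$L'$. The density of $2\bU$ is $\frac34$ at odd numbers and at most
$\frac32$ at even ones, so $\delta_2\le\frac98$ in all cases.

We compare \eqref{eq.Siegel} with Lemma~\ref{lem.roots}, using Lemmas
\ref{lem.12} and~\ref{lem.small} and the fact that $p\mid T$ implies
$2p^2\mid d$. The case $d=72$, $3\mid T$ does not occur in types (ii)
and~(iii), because $[3,0,12]$ and $[6,0,6]$ have no value $1\bmod4$.

\emph{Type} (i). Here $\delta_2=\frac78$, and only $d=90$ survives. Since
$\det T\ne45$, we have $T=t(2)$ with $t=[6,3,9]$.

\emph{Type} (ii). If $8\mid d$, then $\delta_2=\frac34$ and nothing survives.
Otherwise $d=108$, $180$, $252$ with $3\mid t$, or $d=100$, $300$ with
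$5\mid t$. For each~$d$, the forms having a value $5\bmod8$ make up one genus:
that of $[3,0,18]$, $[6,0,15]$, $[6,0,21]$, $[5,0,10]$, $[5,0,30]$,
respectively.

\emph{Type} (iii). If $8\mid d$, then $\delta_2=\frac78$, and we are left with
$d=72$ and $\CD$ cyclic. Otherwise $d=92$ or~$124$. (The value $d=100$ belongs
to type~(ii).)

\emph{Type} (iv). Here $9\le\det t\le22$, and $\det t\le16$ if $3\mid t$. If
all values of~$t$ are $0,1\bmod4$, then $\delta_2=\frac34$ and nothing
survives. The only other form of determinant~$16$ is $[2,0,8]$, which
represents~$10$. This leaves the genus of $[1,0,14]$.

In each remaining genus we exhibit a lattice with fewer than $c_0$ roots. It is
$\bD_9\cap B^\perp$ for a primitive sublattice $B=\Z x+\Z y\subset\Z^9$. The
vector $y$ is shown in the table; $x$ has ones before the semicolon and zeros
after it. A pair of roots corresponds to a pair of equal columns $(x_i,y_i)$.
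\[
\begin{array}{c|c|l|l|c}
\text{type}&d&B&y&\text{roots}\\\hline
\text{(i)}&90&[6,3,9]&(2,1,1,0,0,-1;1,1,0)&6\\
\text{(ii)}&100&[5,0,10]&(1,1,0,-1,-1;2,1,1,0)&6\\
&108&[3,0,18]&(1,0,-1;3,2,1,1,1,0)&6\\
&180&[6,0,15]&(2,1,0,0,-1,-2;2,1,0)&2\\
&252&[6,0,21]&(3,1,0,-1,-1,-2;2,1,0)&2\\
&300&[5,0,30]&(3,1,-1,-1,-2;3,2,1,0)&2\\
\text{(iii)}&72&[1,0,9]&(0;2,1,1,1,1,1,0,0)&24\\
&72&[2,1,5]&(1,0;1,1,1,1,0,0,0)&24\\
&92&[2,0,23]&(0,0;3,3,1,1,1,1,1)&24\\
&124&[2,0,31]&(0,0;3,3,3,1,1,1,1)&20\\
\text{(iv)}&112&[1,0,14]&(0;2,2,2,1,1,0,0,0)&20
\end{array}
\]
It remains to check the genera. For $d=92,124$ the lattice $B^\perp$ is even,
of determinant $46$ or~$62$, and the genus is unique. For $d=72$ the two rows
realize the two forms on~$\Z/9$. In the other rows $B=t$, so the odd part of
the discriminant is that of~$L$. Except for $d=92,124$, the $2$-part is $\Z/4$
or $(\Z/2)^3$, as it is for~$L$, and is thus determined by the signature. This
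contradicts Lemma~\ref{lem.roots}.\qed

\section{Lattices with few components}\label{S.few}

From now on, $\Pi_0\subset\Pi\subset\bN$ are as in
Proposition~\ref{prop.embed}. This section proves the following.

\begin{theorem}\label{th.few}
The Coxeter number of $\bN$ is $2$ or~$3$.
\end{theorem}

\subsection{Three cases}\label{s.cases}
For a root $r\ne\pm r_1,\pm r_2$ let $j=r\cdot\hbar$, so that
$j\equiv r\cdot(r_1+r_2)\bmod2$. The projection of~$r$ to $\Pi_0^\perp$ is
integral if $3\mid j$ and fractional if $j\equiv1\bmod3$. By
Lemma~\ref{lem.short}(3), its square is $2$ or~$1$ (for $j=0$), $\frac{17}{12}$
($j=\pm1$), $\frac53$ ($j=\pm2$), or $\frac34$ ($j=\pm3$). If the square is $1$
or~$\frac34$, then $r\in\Pi$ by Lemma~\ref{lem.short}(1). We distinguish three
cases.
\begin{itemize}
\item \emph{Case $2\bA_1$}: the squares $1$ and $\frac34$ do not occur. Put
$\Pi_1=\Pi_0$.
\item \emph{Case $\bA_3$}: a root $r_3$ gives the square~$1$. Put
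$\Pi_1=\Pi_0+\Z r_3$; rationally, this is $\bA_3\oplus\Z\hbar$.
\item \emph{Case $2\bA_2$}: a root $r_3$ gives the square $\frac34$; we may
assume that $j=3$ and $r_3\cdot r_1=1$. Then $r_1,r_3,r_2,b-r_3$ span
$\Pi_1=2\bA_2$, and $\frac13\hbar=\omega+\omega'$ is a sum of minimal weights
of the two summands.
\end{itemize}
Let $\bar r$ denote the projection of~$r$ to $\Pi_1^\perp$. We claim that
\begin{equation}\label{eq.gap}
\text{no root has $0<\bar r^2\le1$}.
\end{equation}
In the first case this is the definition. In the other two, such a vector
$\pm\bar r$ is either integral or fractional of square~$\frac23$. So $r\in\Pi$
by Lemma~\ref{lem.short}. Apply (V1) to $r_1,r_2,b,r_3,r$ in turn: at most
$9\kappa$ pairs of roots are not orthogonal to~$\Pi$. Then $K$ has a root,
which is absurd.

\subsection{Bounds on the Coxeter number}
We apply \eqref{eq.test} to projections of roots, as
Lemma~\ref{lem.short}(2) allows. Observe that
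\begin{equation}\label{eq.lin}
f(t)=-\tfrac34(t+\tfrac13)\quad\text{for }t=\tfrac16,\ -\tfrac13,\ -\tfrac56.
\end{equation}

In the first two cases we use all roots with $j=-2$ (\emph{long} projections,
of square~$\frac53$) and with $j=1$ (\emph{short} projections), each root
having weight~$1$. Let $\sigma$ be the sum of the long projections.
By~\eqref{eq.Venkov} with $x=\hbar$, the weighted sum of the short ones
is~$2\sigma$. No root has $|j|\ge3$. Hence two distinct long projections have
product $\frac23$ or~$-\frac13$, and a long and a short one have product
$\frac16$ or~$-\frac56$. Also $f(\frac53)=6$.

\emph{Case $2\bA_1$.} Let $m=\kappa-2$. By~\eqref{eq.Venkov}, each of $r_1,r_2$
gives $m$ short projections, of square~$\frac{17}{12}$ and weight~$2$, and
there are $2m+6$ long ones. Two short projections from the same group have
product $\frac5{12}$ or~$-\frac7{12}$. Those from different groups have product
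$-\frac1{12}$, by~\eqref{eq.gap}. The function $f(t)+\frac9{16}t+\frac3{32}$
takes the values $\frac92,0,0,-\frac3{16}$ at
$t=\frac{17}{12},\frac5{12},-\frac7{12},-\frac1{12}$. Summing over long, mixed,
and short pairs, we get
\begin{align*}
\epsilon&=6(2m+6)-\bigl(3\sigma^2+4m(m+3)\bigr)
+\bigl(36m-\tfrac94\sigma^2-3m^2\bigr)+\tfrac{147}{32}\sigma^2\\
&\le36+36m-7m^2,
\end{align*}
while $\alpha=6m+6$ and $\beta=9m+10$. For $m=2$ and $\lambda=\frac83$, the
left hand side of~\eqref{eq.test} exceeds~$995$. For $\lambda=\frac32$ it
exceeds $199+295m$. Hence $\kappa\le3$.

\emph{Case $\bA_3$.} Let $m=\kappa-4$. There are $m$ short projections, of
square~$\frac76$ and weight~$4$, and $2m+12$ long ones. Distinct short
projections have products as in~\eqref{eq.lin}: for the product~$\frac23$, the
difference of suitable lifts would violate~\eqref{eq.gap}. Thus
\begin{align*}
\epsilon&=6(2m+12)-\bigl(3\sigma^2+4m(m+6)\bigr)+(48m-3\sigma^2-4m^2)+6\sigma^2\\
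&=72+36m-8m^2,
\end{align*}
while $\alpha=6m+12$ and $\beta=8m+20$. For $\lambda=\frac32$, the left hand
side of~\eqref{eq.test} exceeds $375+373m$. Hence $\kappa\le5$.

\emph{Case $2\bA_2$.} Each of $-\omega,-\omega'$ is the projection to~$\Pi_1$
of $\kappa-3$ roots. If $\kappa\ge6$, take three roots of each kind, with
weight~$1$. The vectors $\bar r$ have square~$\frac43$. Their products are
$\frac13$ or $-\frac23$ within a triple and, by~\eqref{eq.gap}, $0$ between the
triples. So $(\alpha,\beta,\epsilon)=(6,8,16)$, which violates~\eqref{eq.test}
for $\lambda=7$. Hence $\kappa\le5$.

\subsection{Orbits and bounds}\label{s.orbits}
Let $\fF$ be the set of vectors $l\in\bN$ of square~$4$ whose projection to
$\Pi_1\otimes\R$ is~$\frac13\hbar$. Let $\varphi$ be the orthogonal projection
to $(\Pi\otimes\R)\cap\Pi_1^\perp$. Via $l=v+\frac13\hbar$, the conics are the
vectors $l\in\fF$ with $\varphi(l)=0$.

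If a root $r$ is orthogonal to~$\Pi_1$, then $\varphi(r)\ne0$, and
$|l\cdot r|\le1$ for $l\in\fF$ by Lemma~\ref{lem.short}(3). The reflections in
these roots split $\fF$ into \emph{orbits}, each a product of sets of minuscule
weights. The \emph{shape} of an orbit lists the sizes of the factors.

Order the weights by a generic linear function of~$\varphi$. The conics in an
orbit form an antichain. A factor of size $2$, $3$, or~$4$ is a chain. The
factor of size~$6$, coming from~$\bA_3$, is a union of chains of sizes $5$
and~$1$. In a product of chains, a middle level is a largest
antichain~\cite{BTK}. This bounds the number of conics in an orbit as follows.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccccccccccc}
\text{shape}&2^2&3^2&4^2&2{\cdot}3^2&2{\cdot}3{\cdot}4&2^4&3^3&6^2&2^23^2&3{\cdot}4^2&3^26&4^3&2^24^2&4^26&3^4\\\hline
\text{bound}&2&3&4&5&6&6&7&8&10&10&12&12&14&18&19
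\end{array}
\]

\subsection{The lattice $N(6\bA_4)$}
Apply Lemma~\ref{lem.theta} to the orthogonal complement of
$A=\Z b+\Z(r_1+r_2)\cong[4,2,4]$. The projection of a root to~$A$ has square
$0$, $\frac13$, or~$1$, and there are $R$, $2c'$, and $2c$ such roots,
respectively. So $R+2c'+2c=120$, and $\frac23c'+2c=20$ by~\eqref{eq.Venkov}.
Hence $|\fF|\le F=831+60c$. By~\eqref{eq.gap}, we have $c\le6$ in
Case~$2\bA_2$ and $c=4$ in Case~$\bA_3$.

Two conics never differ by a root. So, if an orbit involves a component
$\bA_4$ orthogonal to~$\Pi_1$, at most a fifth of its vectors are conics. The
glue code has minimal weight~$4$. In Case~$2\bA_2$ this leaves four vectors
outside such orbits, and $n\le1191/5+4<261$.

In Case~$\bA_3$ one has $|b\cdot r|\le1$ for all roots~$r$, so $b$ is a minimal
glue vector. Up to signs, its word is $(2,1,1,2,0,0)$, with $\bA_3$ in the
first component. The vectors of~$\fF$ vanishing in the last two components have
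the word $(4,2,2,4,0,0)$ or zero. They form five orbits, of shapes
$3{\cdot}4^2$, $4^2$, $2{\cdot}3{\cdot}4$, $2{\cdot}3{\cdot}4$, and~$3$. Thus
$n\le1071/5+27<261$.

\subsection{The lattice $N(8\bA_3)$}
The glue words of norm~$4$ are described by the $14$ tetrads of the Steiner
system $S(3,4,8)$. Each tetrad supports a word $(2^4)$. For each tetrad and
each place outside it, there are two opposite words with $\pm1$ on the tetrad
and $2$ at that place. In Case~$\bA_3$, the vector $b$ is again a minimal glue
vector, with the entry~$2$ at $\bA_3\subset\Pi_1$. Listing the words that
contribute to~$\fF$, and the sums of two roots, we find the following orbits.
\[
\begin{array}{l|l|c}
\text{case}&\text{number}\times\text{shape}&n\le{}\\\hline
2\bA_2&6\times4^26,\ \ 8\times4^3,\ \ 3\times6^2,\ \ 1\times1&229\\
\bA_3,\ b\in(2^4)&12\times2^24^2,\ \ 6\times6^2,\ \ 3\times2^4,\ \ 3\times1&237\\
\bA_3,\ b\in(2,1^4)&6\times3^26,\ \ 12\times3{\cdot}4^2,\ \ 1\times3^4,\ \ 6\times3^2&229
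\end{array}
\]
Theorem~\ref{th.few} follows.\qed

\section{The lattice $N(12\bA_2)$}\label{S.12}

\begin{theorem}\label{th.12}
If $\kappa=3$, then $n=285$ and $\Pi=2\bA_2\oplus\Z\rho$, where $\rho$ is a
Weyl vector of the other ten components.
\end{theorem}

\subsection{Case $2\bA_2$}
The ternary Golay code has $15$ words of weight~$6$ with two prescribed nonzero
entries. So $\fF$ consists of $15$ orbits of shape~$3^4$. Their supports form a
$2$-$(10,4,2)$ design, and any two of them meet because the code is self-dual.

The projection $\varphi$ takes values in a line. On the three weights of the
$k$-th component it gives a $3$-element set $A_k\subset\R$ with zero sum. The
conics in an orbit are the solutions of $a_1+\dots+a_4=0$, where the $a_i$ run
over four sets~$\pm A_k$.

For $3$-element sets $A,A'$, the equation $a+a'=\tilde a+\tilde a'$ has $19$
solutions if both are arithmetic progressions with the same difference, and at
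most $15$ otherwise. By the Cauchy--Schwarz inequality, an orbit has at most
$16$ conics unless its four sets are the same progression $\{0,\pm w\}$, in
which case it has~$19$.

Since $n\ge261$, at least seven orbits are of the latter kind, all with the
same~$w$. Only five supports avoid two given components. So at most one $A_k$
differs from $\{0,\pm w\}$. Such a set shares at most one element with
$\{0,\pm w\}$, so each of its six orbits has at most $7+3+3$ conics, and
$n\le249$. Therefore all $A_k$ are equal, $\varphi$ is the projection to a Weyl
vector, and $n=15\cdot19$.

\subsection{Case $2\bA_1$}
Here $b$ is a minimal glue vector, with the word $({+}^6,0^6)$, say, and $r_i$
lies in the $i$-th component. The components of~$\hbar$ are $\hbar_i=2b_i-r_i$
for $i=1,2$ and $\hbar_k=2b_k$ for $3\le k\le6$. The roots orthogonal
to~$\Pi_0$ form $4\bA_1$ in the places $3,\dots,6$ and $6\bA_2$ in the
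\emph{outer} places $7,\dots,12$.

Sums of two roots give six orbits~$2^2$. The words $\pm b$ give orbits $1$
and~$2^4$. The words whose only nonzero entries in the first six places are
three pluses in $\{3,\dots,6\}$ give eight orbits~$3^3$.

The remaining words start with a permutation of ${+}{+}{-}{-}00$, both pluses
being in $\{3,\dots,6\}$. Each such pattern extends to a unique word of
weight~$6$. Its two outer places depend only on the splitting of
$\{1,\dots,6\}$ into three pairs. This is a bijection between the $15$
splittings and the $15$ outer pairs, and the splittings containing $\{1,2\}$
give three disjoint pairs, the \emph{diagonals}. A diagonal carries two orbits
$3^2$ and two orbits $2^23^2$. Any other pair carries two orbits
$2{\cdot}3^2$.

The bounds of \S\ref{s.orbits} add up to $12+7+56+18+60+120=273$. We show that
at least $13$ conics are lost. An orbit $2{\cdot}3^2$ has five conics only if
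$\varphi$ maps its three root systems to one line. Indeed, three solutions in
one slice $3^2$ make the two triples opposite up to translation, and two
solutions in the other slice make them progressions in the direction
of~$\bA_1$. Consequently, an orbit $2^23^2$ has at most eight conics unless its
four root systems are mapped to one line.

Call an outer pair \emph{bad} unless both its components are mapped to the same
line. A bad diagonal loses at least four conics, and another bad pair at least
two. Suppose that there are bad pairs. If they separate a set of two or three
places from the rest, the loss is at least~$16$. Otherwise five components are
mapped to a line and the sixth is not. The loss is then $12$, plus two more in
the orbits~$3^2$.

So all outer components are mapped to one line. If some $\bA_1$ is not, it
loses $6+6$ conics in the orbits $2{\cdot}3^2$ and $2^23^2$. There is a further
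loss, due either to a second such~$\bA_1$ or to an orbit~$2^2$.

Thus all roots orthogonal to $\Pi_0$ are mapped to one line. Take $z\ne0$ in
the image of~$\varphi$ orthogonal to this line. It lies in the span of
$\hbar_1,\dots,\hbar_6$ and is constant on orbits. Put $y_k=z\cdot\hbar_k$, so
that $\sum y_k=0$. The values of~$z$ on the $24$ orbits $2{\cdot}3^2$ are
\[
y_i+\tfrac14y_k+\tfrac12(y_{k'}+y_{k''}),\qquad
i\le2,\quad k,k',k''\ge3\text{ distinct}.
\]
Each nonzero value loses five conics, so at most two are nonzero. This forces
$y_3=\dots=y_6$ and $y_1=y_2=-\frac54y_3$, whence $z=0$. The contradiction
proves Theorem~\ref{th.12}.\qed

\section{The lattice $N(24\bA_1)$}\label{S.24}

Let $\kappa=2$. Then $\hbar=s_1+\dots+s_6$ is a sum of six roots, and
$O=\{r_1,r_2,s_1,\dots,s_6\}$ is an octad of the Golay code. Let $\Omega$
consist of one root from each of the other $16$ pairs. It is an affine space
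over~$\mathbb F_2$, whose planes are the traces of the octads meeting $O$ in
four points. For a set $o$ of roots, $[o]$ denotes half of their sum.

\begin{theorem}\label{th.24}
If $\kappa=2$, then, up to automorphisms of $(\bN,\Pi_0,\hbar)$, one has
$\Pi=\Pi_0+\Z[\Omega]+\Z x$, where
\begin{enumerate}
\item $x\in\Omega$, and $n=285$; or
\item $x=[o]$ for an octad with $o\cap O=\{r_1,r_2\}$, and $n=285$; or
\item $x=[o]$ for an octad with $o\cap O=\{r_1,s_1,s_2,s_3\}$, and $n=261$.
\end{enumerate}
\end{theorem}

The translations of $\Omega$ permute the choices in each item transitively.

\subsection{Blocks and colours}
For a pair $\delta=\{i,j\}$, four octads meet $O$ exactly in
$\{s_k\mid k\notin\delta\}$. Their traces partition~$\Omega$; we call them the
\emph{blocks} of \emph{class}~$\delta$. Two points of~$\Omega$ lie in exactly
three of the $60$ blocks. If two blocks share two points, their symmetric
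difference is a block.

Put $y_i=\varphi(s_i)$, $X_\delta=y_i+y_j$, and $w_e=\varphi(e)\ne0$ for
$e\in\Omega$. These vectors span a plane, and $\sum y_i=0$. The last relation
implies that
\begin{equation}\label{eq.six}
\text{either all $y_i$ vanish, or at least six $X_\delta$ are nonzero.}
\end{equation}
The set $\fF$ consists of the vectors $s_i+s_j$ and of one orbit $2^4$ for each
block. The vector $s_i+s_j$ is a conic if and only if $X_\delta=0$. The number
$\nu$ of conics over a block is the number of solutions of
$\sum\pm w_e=X_\delta$, the sum running over the block.

Call $\pm w_e$ the \emph{colour} of~$e$. Two solutions never differ in one
place, and they differ in exactly two places only if these have the same
colour. One finds the following upper bounds for~$\nu$.
\[
\begin{array}{c|ccccc}
\text{colours}&aaaa&aaab&aabb&aabc&abcd\\\hline
X_\delta=0&6&2&4&2&2\\
X_\delta\ne0&4&3&3&3&2
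\end{array}
\]
There is one exception: a \emph{special} block, of pattern $aaab$ with
$b=\pm2a$ and $X_\delta=\pm a$, has $\nu=4$.

If all $w_e$ lie on a line, apply \eqref{eq.six} modulo this line. At most nine
classes carry conics, and $n\le9\cdot25$. So the $w_e$ span the plane.

In every block, $\nu-3$ is at most half the number of pairs of equal colour. So
$n\le195+\frac32E$, where $E$ is the number of such pairs in~$\Omega$. Thus
$E\ge44$, and some colour~$a$ occurs at least eight times. Let $B$ be the set
of points of other colours, and $k=|B|\le8$. Fix $p\in B$ with
$w_p\notin\R a$.

\subsection{Losses}
For a block, let $j$ be the number of its points in~$B$. Summing over all
blocks, $\sum(j-2)^2=48+3(8-k)^2$. Define the \emph{loss} of a block as
$4+\frac12(j-2)^2-\nu\ge0$. The loss $\ell_\delta$ of a class is the sum of the
losses of its blocks, plus $1$ if $X_\delta\ne0$. Then
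\[
n=279+\tfrac32(8-k)^2-\textstyle\sum\ell_\delta,
\]
and $n\ge261$ amounts to the following bounds.
\[
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\\hline
\sum\ell_\delta\le{}&91.5&72&55.5&42&31.5&24&19.5&18
\end{array}
\]
We have three rules.
\begin{itemize}
\item If $X_\delta=0$, a block in which some colour occurs an odd number of
times loses at least~$2$, and at least $\frac52$ if $j$ is odd.
\item If $X_\delta\ne0$, a block loses at least $2$, $\frac32$, $1$, $\frac32$,
$2$ for $j=0,\dots,4$, except that a special block may lose only~$\frac12$. The
four blocks are not all special, so $\ell_\delta>3$.
\item If $X_\delta\in\R a$, a block meeting $B$ in $\{p\}$ loses~$\frac92$. If
$X_\delta\notin\R a$, a block with $j=0$ loses~$6$, and no block with $j=1$ is
special.
\end{itemize}

\subsection{Proof of Theorem~\ref{th.24}}
\emph{Let $k=5$ or $7$.} Every class has a block with $j$ odd, so
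$\sum\ell_\delta\ge37.5$, which is too much.

\emph{Let $k=2$ or $3$.} A class separating all points of~$B$ loses at
least~$7$. There are $12$ such classes if $k=2$ and at least six if $k=3$. So
$\sum\ell_\delta\ge84$ or $\sum\ell_\delta\ge42+9\cdot\frac52$, again too much.

\emph{Let $k=1$.} A class loses $\frac92$ if $X_\delta=0$ and at least
$\frac92+7$ otherwise. By~\eqref{eq.six} all $y_i$ vanish, and we obtain
item~(1).

\emph{Let $k=6$ or $8$.} A colour occurring at most three times causes a total
loss of at least~$30$. A colour occurring four times is distributed evenly in
at most nine classes, and so causes a loss greater than~$18$. Hence $B$ has a
single colour, and there are no special blocks. Now $X_\delta\ne0$ implies
$\ell_\delta\ge5$, so all $y_i$ vanish by~\eqref{eq.six}.

A block with $j$ odd loses~$\frac92$. If there is one, then so are six of the
twelve blocks sharing two points with it, and the loss is too large. So $B$
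meets all blocks evenly. The $60$ octads span the Golay words that vanish at
$r_1,r_2$. By self-duality, $B\cup\{r_1,r_2\}$ is an octad if $k=6$, and $B$ is
an octad if $k=8$. The first case is item~(2). In the second,
$\Pi=\Pi_0\oplus\<4,4>$ and $\CD=(\Z/4)^3$, contrary to \S\ref{s.types}.

\emph{Let $k=4$.} Let $\pi_\delta$ be the number of pairs of points of~$B$
lying in a block of class~$\delta$; then $\sum\pi_\delta=18$. The rules give
$\ell_\delta\ge7$ if $\pi_\delta=0$ and $\ell_\delta\ge5$ if $\pi_\delta=1$.
Hence $\ell_\delta\ge7-\frac72\pi_\delta$ and $\sum\ell_\delta\ge42$, so that
equality holds throughout. Thus $n=261$. Nine classes split $B$ into two pairs
and lose nothing, and six classes separate~$B$ and lose~$7$.

It follows that $B$ has a single colour and is an affine plane, but not a
block. After renumbering, $o=B\cup\{r_1,s_1,s_2,s_3\}$ is an octad, and the
nine classes are the pairs $\{i,j\}$ with $i\le3<j$. Therefore
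$y_1=y_2=y_3=-y_4=-y_5=-y_6$. The other six classes give $2y_1=\pm w_p\pm a$.
Changing signs of roots in~$\Omega$, we can make $w_e=w_p$ on~$B$, $w_e=a$
elsewhere, and $2y_1=w_p-a$. This is item~(3).

In each item the lattice displayed is primitive in~$\bN$. This is seen from the
products with the roots of~$\Omega$ and, in item~(1), from the fact that Golay
words meet $\Omega$ evenly.\qed

\section{Proofs and remarks}\label{S.proofs}

\subsection{The two lattices}\label{s.two}
In Theorem~\ref{th.12} and the three items of Theorem~\ref{th.24}, the
projection of~$\Pi$ to $\Pi_0^\perp$ is, over $\Z[\frac12]$,
\begin{equation}\label{eq.models}
\<\tfrac34,20>,\qquad\<2,\tfrac{15}2>,\qquad\<3,5>,\qquad\<8,\tfrac94>,
\end{equation}
respectively. Its discriminant is the odd part of~$-\CD$. In the first three
cases $d=60$ and the odd parts agree. The $2$-part is $\Z/4$ and is determined
by the signature. So each of these three lattices $K$ can be glued to the
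lattice~$\Pi$ of Theorem~\ref{th.24}(2). The three lattices~$\Pi$ have $12$,
$6$, and $4$ roots, so the result must be the model of
Theorem~\ref{th.24}(2).

Thus there are only two pairs $(K,\gamma)$, which we denote by $K_{285}$
and~$K_{261}$. For the second one $\CD=\Z/72$, because the Gram determinant of
$r_1,r_2,b,[o]$ is odd. Let $G$ be the group of isometries of~$K$
preserving~$\gamma$.

\begin{lemma}\label{lem.aut}
For $K_{285}$, the group $G$ contains two involutions acting on
$\CD=\Z/3\oplus\Z/4\oplus\Z/5$ by $(-1,\varepsilon,1)$ and
$(1,\varepsilon,-1)$, with the same sign~$\varepsilon$. For $K_{261}$, every
element of $\Aut\CD\cong(\Z/2)^2$ lifts to an element of~$G$ of order at
most~$2$.
\end{lemma}

\begin{proof}
Let $B=o\cap\Omega$. For $K_{285}$, change the signs of all roots in~$B$, or of
all roots in $\Omega\smallsetminus B$. These maps act on~$\Pi$ as the
reflections in $x=[B]$ and $x'=[\Omega\smallsetminus B]$, of squares $3$
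and~$5$. Since $2x$ and $x+x'$ lie in~$\Pi$, the two reflections agree on the
$2$-part of the discriminant.

For $K_{261}$, consider the automorphisms of $(\bN,K,\Pi_0,\hbar)$ modulo the
reflections in $r_1,r_2$. They form a subgroup $G_1\subset G$. The projection
of~$\Pi$ to $\Pi_0^\perp$ is $[11,3,27](\frac14)$, whose only isometries
are~$\pm1$. The sign determines whether $\pm r_1$ and $\pm r_2$ are
interchanged. So $(\Pi,\Pi_0,\hbar)$ has at most two automorphisms modulo the
same reflections.

The stabilizer of $(O,\{r_1,r_2\})$ in $M_{24}$ is
$\mathbb F_2^4\rtimes Sp_4(\mathbb F_2)$, the blocks being the isotropic
planes. The stabilizer of the non-isotropic plane~$B$ in this group is
$S_4\times S_3$. Each of its elements lifts uniquely to~$G_1$: if it
interchanges $r_1$ and~$r_2$, we also change all signs on~$\Omega$. Hence
$G_1\cong S_4\times S_3$, both automorphisms of $(\Pi,\Pi_0,\hbar)$ extend
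to~$\bN$, and $G_1$ is the full preimage of a subgroup of order~$2$ in
$\Aut\CD$.

Now twist the gluing of $K$ and~$\Pi$ by any $\chi\in\Aut\CD$. By the
uniqueness of the model with $n=261$, the result is isomorphic to
$(\bN,K,\Pi_0,\hbar)$. By the previous paragraph, the isomorphism can be made
the identity on~$\Pi$. Its restriction to~$K$ then induces~$\chi$. So $G$ maps
onto $\Aut\CD$, and $G_1$ has index~$2$. The group $S_4\times S_3$ has trivial
centre and no outer automorphisms, so $G=G_1\times\Z/2$. Since $G_1$ is
generated by involutions, the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
By Theorems \ref{th.exc}, \ref{th.few}, \ref{th.12}, \ref{th.24} and
\S\ref{s.two}, a sextic with more than $260$ conics has $K=K_{285}$
or~$K_{261}$. In both cases $\CD$ is cyclic of order divisible by~$4$. By
\S\ref{s.types}, all classes in $NS$ have even degree. So there are no lines,
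and all conics are irreducible. Furthermore, $NS$ is the extension of
$K(-1)\oplus\Z h$ by $\gamma+\frac13h$. Conversely, this extension satisfies
the smoothness conditions of \S\ref{s.K}: in our models, $K$ has no roots and
no root has $r\cdot\hbar=4$.

We must have $\discr T=[\frac12]\oplus\CD$, where $[u/m]$ stands for $\Z/m$
with a generator of square $u/m$. The lattices $[6,0,20]$ and $[2,0,72]$ have
these discriminants. Indeed, the odd parts are read from~\eqref{eq.models}. The
signature determines the $2$-part of~$\CD$ up to the change
$[u/8]\to[(u+4)/8]$, which does not affect the sum with~$[\frac12]$. The
reduced forms of determinants $120$ and $144$ show that the two genera are
\[
\{[6,0,20]\}\qquad\text{and}\qquad\{[2,0,72],\ [8,0,18]\}.
\]

Every automorphism of $[\frac12]\oplus\CD$ preserves the first summand. For
$d=60$ there is no other summand~$[\frac12]$, and for $d=72$ the other one has
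a non-isomorphic complement. By Lemma~\ref{lem.aut}, the group $G$ and the
rotation $-1$ of~$T$ generate all these automorphisms. Each of the three
lattices~$T$ has a reflection, so its two orientations are equivalent. Hence
each $T$ gives exactly one sextic. The surfaces $X_{261}$ and $Y_{261}$ have
the same lattice $NS\ni h$, and so the same configuration of conics.

The reflections of $[6,0,20]$ act on $\CD$ by $(-1,1,1)$ and $(1,-1,-1)$. Thus,
by Lemma~\ref{lem.aut}, in all three cases some reflection of~$T$ extends to an
involution of the $K3$-lattice fixing~$h$, and the surface is real.

On $Y_{261}$, the reflection in the root of~$T$ extends by the identity
on~$NS$, so all conics are real. In the model of Theorem~\ref{th.24}(3), every
class carries conics, and the nine vectors $s_i+s_j$, $i\le3<j$, are conics. It
follows that for each conic~$l$ there is a conic~$l'$ with $l\cdot l'=1$. The
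two curves have intersection number $2-l\cdot l'=1$, and their common point is
real.

Finally, suppose that a real form of $X_{285}$ has more than $243$ real conics.
By~\eqref{eq.LP}, the involution is the identity on~$NS$. Then a reflection of
$[6,0,20]$ acts trivially on the discriminant, which is not the case. So $261$
is the maximal number of real conics.\qed

\begin{remark}
Inequality~\eqref{eq.LP} uses only the three inner products. The planes in a
smooth cubic fourfold, projected to the primitive cohomology, have the same
squares and products and span a space of dimension at most~$20$. For $k=20$,
\eqref{eq.LP} gives the sharp bound of $405$ planes found in~\cite{DIO}.
\end{remark}

\end{document}
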